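\documentclass[11pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\Oe}{\Omega_{\mathrm e}}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\lec}{\lesssim}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\title[Fluid-structure interaction problem]{A short proof of local existence for the fluid-structure interaction problem with a free interface}
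\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible Navier-Stokes equations coupled to the wave equation across a free, initially flat interface. We give a short and self-contained proof of local existence and uniqueness for compatible initial velocities in $H^{s}$ for the fluid and in $H^{s-1/2}$ for the solid. The proof covers every $s\in(3/2,2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

This paper gives an elementary proof of the local existence theorem of Kukavica, Li, and Tuffaha~\cite{KLT} for an elastic body in a viscous incompressible fluid. The fluid obeys the Navier-Stokes equations, and the displacement of the body obeys the wave equation. Velocities and stresses agree on the interface, which is carried by the flow.

The local theory of this problem begins with Coutand and Shkoller~\cite{CS1,CS2}, who worked with fluid velocities in~$H^5$. Kukavica and Tuffaha~\cite{KT1,KT2} lowered this to $H^3$ at the level of a~priori estimates, using the hidden trace regularity of the wave equation~\cite{LLT}. In a flat channel, Raymond and Vanninathan~\cite{RV} constructed solutions with the fluid velocity in $H^{s}$, where $3/2<s<2$, and the solid velocity slightly smoother than~$H^{s-1/2}$. Curved interfaces were treated by Boulakia, Guerrero, and Takahashi~\cite{BGT} for fluid velocities in~$H^2$. The closest work to ours is~\cite{KLT}, which reaches $H^{s}\times H^{s-1/2}$ in the channel for $3/2<s<31/20$. Its proof takes as input a maximal regularity theorem for the Stokes system with nonzero divergence, the fractional hidden regularity theorem of~\cite{LLT}, and an anisotropic trace theorem of~\cite{RV}. These are combined in two fixed point arguments, in which the powers of a small time produced by a smooth cutoff have to be balanced.

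Our proof uses none of these three theorems, and it quotes only textbook properties of Sobolev spaces. It applies to all $s\in(3/2,2)$. We make explicit one compatibility condition, which is used in~\cite{KLT} and without which there is no solution; see Remark~\ref{R1}. The argument rests on three observations.

First, the solid is a small perturbation of the Stokes system. Let $\lambda$ and $\xi$ be the Laplace variable in time and the horizontal frequency, with $\re\lambda\geq1$. The map from the velocity of the interface to the elastic stress is an explicit multiplier of size at most $C(1+|\xi|/|\lambda|)$, while the Stokes system gains the factor $|\lambda|^{1/2}+|\xi|$ from stress to velocity. The composition has norm $O(|\lambda|^{-1/2})$. Hence the linear coupled problem is solved by a Neumann series, with no cutoff and no small time.

Second, in a layer the divergence has a right inverse given by a one-line formula. Once the divergence is removed with it, the Stokes estimate follows from the energy identity and stationary regularity.

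Third, the nonlinearity can be localized by stopping the flow map at time~$T$. The sharp cutoff does no harm, because the time derivative of the coefficients is needed only with fewer than $1/2$ derivatives in time. The stopped deformation gradient differs from the identity by $O(T^{(2-s)/4})$ in one Banach algebra, and this controls all the nonlinear terms.

The individual tools are classical. The Laplace transform with parameter-dependent norms goes back to Agranovich and Vishik~\cite{AV}; for the Stokes system with stress conditions see~\cite{B,GS}. Exponential weights for hyperbolic boundary problems are due to Kreiss~\cite{K} and Sakamoto~\cite{S}, and a Fourier-Laplace analysis of a fluid coupled to a damped plate is carried out in~\cite{DS}. The Rellich identity in Lemma~\ref{L4} is the simplest case of the multiplier argument in~\cite{LLT}. The idea of working on a fixed time interval with a truncated flow map is taken from~\cite{KLT}.

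Section~\ref{sec2} contains the statement and Section~\ref{sec3} the auxiliary estimates. The linear problem is solved in Section~\ref{sec4}, and the nonlinear one in Section~\ref{sec5}.

\section{The setting and the main result}\label{sec2}

Write $y=(y',y_3)\in\mathbb T^2\times\RR$, where $\mathbb T^2=\RR^2/(2\pi\mathbb Z)^2$, so that horizontal periodicity is built into all spaces. Given $0<L_1<L_2<L_3$, let
\[
\Omega=\mathbb T^2\times(0,L_3),\qquad \Oe=\mathbb T^2\times(L_1,L_2),\qquad \Of=\Omega\setminus\overline{\Oe}.
\]
The interface is $\Gc=\partial\Oe$, the outer boundary is $\Gf=\partial\Omega$, and $N=(0,0,\pm1)$ is the unit normal on $\Gc$ pointing out of~$\Oe$. The unknowns are the Lagrangian velocity $v$ and pressure $q$ in $\Of$ and the displacement $w$ in~$\Oe$. With $(\nabla v)_{ij}=\partial_jv_i$, set
\[
\eta(t,y)=y+\int_0^t v(t',y)\,dt',\qquad a=(\nabla\eta)^{-1}\qquad\text{in }\Of.
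\]
Summing over repeated indices, the equations are
\begin{align}
&\partial_tv_k-a_{jl}\partial_j(a_{ml}\partial_mv_k)+a_{jk}\partial_jq=0,\qquad a_{ji}\partial_jv_i=0&&\text{in }(0,T)\times\Of,\label{E1}\\
&w_{tt}-\Delta w=0&&\text{in }(0,T)\times\Oe,\label{E2}\\
&w_t=v,\qquad \partial_Nw_k=a_{jl}a_{ml}\partial_mv_kN^j-a_{jk}qN^j&&\text{on }(0,T)\times\Gc,\label{E3}\\
&v=0&&\text{on }(0,T)\times\Gf,\label{E4}
\end{align}
for $k=1,2,3$, and the initial condition is
\begin{equation}\label{E5}
(v,w,w_t)|_{t=0}=(v_0,0,w_1).
\end{equation}
For $D=\Of$ or $D=\Gc$, we use the spaces
\[
H^{\theta,r}((0,T)\times D)=H^\theta((0,T),L^2(D))\cap L^2((0,T),H^r(D)),\qquad K^r=H^{r/2,r}.
\]

\begin{Theorem}\label{T1}
Let $s\in(3/2,2)$. Suppose that $v_0\in H^s(\Of)$ and $w_1\in H^{s-1/2}(\Oe)$ satisfy
\begin{equation}\label{C1}
\dv v_0=0\ \text{ in }\Of,\qquad v_0=0\ \text{ on }\Gf,\qquad v_0=w_1\ \text{ on }\Gc,
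\end{equation}
and that the tangential stresses match initially, i.e.,
\begin{equation}\label{C2}
\partial_Nv_0\times N=0\quad\text{on }\Gc.
\end{equation}
Set $M_0=1+\nm{v_0}_{H^s}+\nm{w_1}_{H^{s-1/2}}$ and $T=cM_0^{-4/(2-s)}$. Then \eqref{E1}--\eqref{E5} has exactly one solution such that
\begin{equation}\label{class}
\begin{aligned}
&v\in K^{s+1}((0,T)\times\Of),&&\eta\in C^1([0,T],H^s(\Of)),\\
&q\in H^{s/2-1/2,s}((0,T)\times\Of),&&\nabla q\in K^{s-1}((0,T)\times\Of),\\
&q|_{\Gc}\in K^{s-1/2}((0,T)\times\Gc),\\
&w\in C([0,T],H^{s/2+5/4}(\Oe)),\qquad&&w_t\in C([0,T],H^{s/2+1/4}(\Oe)).
\end{aligned}
\end{equation}
All these norms are at most $CM_0$. The constants $c,C>0$ depend only on $s$, $L_1$, $L_2$, and~$L_3$.
\end{Theorem}

\begin{Remark}\label{R1}
Condition \eqref{C2} is not displayed in \cite[Theorem~2.1]{KLT}. That statement introduces an initial pressure $q_0$ with $q_0=\partial_Nv_0\cdot N$ on $\Gc$, which does not enter its conclusion. However, its proof goes through \cite[Lemma~4.1]{KLT}, which assumes the full vector identity $\partial_Nv_0-q_0N=0$ in the present situation, and this is~\eqref{C2}.

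The condition is in fact necessary. For a solution in the class \eqref{class}, the traces of $\nabla v$, $q$, and $\nabla w$ belong to $C([0,T],L^2(\Gc))$, since $s>3/2$, and $a$ is continuous with $a(0)=I$. Thus \eqref{E3} holds at $t=0$, where it reads $\partial_Nv_0=q(0)N$. Also, \eqref{C2} does not follow from~\eqref{C1}: take $w_1=0$, with $v_0=(y_3(L_1-y_3),0,0)$ in the lower fluid layer and $v_0=0$ in the upper one. Hence Theorem~\ref{T1} covers all the data in \cite[Theorem~2.1]{KLT} for which the conclusion there can hold.
\end{Remark}

From now on, $s\in(3/2,2)$ is fixed and
\[
\beta=\frac s2+\frac54,\qquad\text{so that}\qquad 2<\beta<\min\Bigl\{\frac94,\,s+\frac12\Bigr\}.
\]
Unless indicated otherwise, the time interval is $(0,1)$ and the spatial domain is~$\Of$. We write $H^\theta_tH^k_x$ for $H^\theta((0,1),H^k)$ and $K^r_{\Gc}$ for $K^r((0,1)\times\Gc)$. The three conditions on the pressure in \eqref{class} describe the space
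\[
P=\bigl\{q\in L^2_tH^s_x\cap H^{(s-1)/2}_tH^1_x:\ q|_{\Gc}\in H^{s/2-1/4}_tL^2_x(\Gc)\bigr\}.
\]
The fluid unknowns are sought in the Hilbert space
\[
X=\{(v,q)\in K^{s+1}\times P:\ v=0\text{ on }\Gf\},
\]
and the displacement is measured by $\nm{w}_{\mathrm e}=\nm{w}_{C([0,1],H^\beta(\Oe))}+\nm{w_t}_{C([0,1],H^{\beta-1}(\Oe))}$.

\section{Space-time, divergence, and wave estimates}\label{sec3}

We use the standard trace and interpolation theorems \cite[Chapter~1]{LM}, and the fact that $H^r(\Of)$ multiplies $H^k(\Of)$ when $r>3/2$ and $0\le k\le r$. We also recall two facts about functions of time with values in a Hilbert space~$H$. A single operator, built from reflections and a cutoff, extends $H^\theta((0,T),H)$ to functions in $H^\theta((0,\infty),H)$ with bounded support, for all $\theta\in[0,3]$ and all~$H$. If $\theta-1/2\notin\mathbb Z$, then the extension by zero to $t<0$ is bounded in $H^\theta$ on functions with $\partial_t^jf(0)=0$ for $0\le j<\theta-1/2$. In particular, for $0\le\theta<1/2$, multiplication by the indicator $1_J$ of an interval is bounded on $H^\theta((0,1),H)$, uniformly in~$J$.

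For $\gamma\ge1$, denote
\[
\lambda=\gamma+i\tau,\qquad\mu=|\lambda|^{1/2},\qquad\hat f(\tau)=\int_\RR e^{-\lambda t}f(t)\,dt.
\]
A subscript $\xi\in\mathbb Z^2$ indicates a Fourier coefficient in~$y'$, and $\rho=|\lambda|+|\xi|$, regarded also as a Fourier multiplier. Let
\[
\nm f_{r,\mu}=\nm f_{H^r(\Of)}+\mu^r\nm f_{L^2(\Of)},\qquad
|g|_{r,\mu}=\nm g_{H^r(\Gc)}+\mu^r\nm g_{L^2(\Gc)}\simeq\nm{(\mu+|\xi|)^rg_\xi}_{\ell^2}.
\]
Interpolation and the inequality $\nm f_{L^2(\Gc)}^2\lec\nm f_{L^2}\nm f_{H^1}$ give, uniformly in $\mu\geq1$ and for any $\epsilon>0$,
\begin{align}
\mu^{r-k}\nm f_{H^k}&\le\epsilon\nm f_{H^r}+C_\epsilon\mu^r\nm f_{L^2},&&0\le k<r,\label{int}\\
|f|_{r-1/2,\mu}&\lec\nm f_{r,\mu},&&r\ge1.\label{tr}
\end{align}
By Plancherel's theorem, $\int_\RR\nm{\hat f}_{r,\mu}^2\,d\tau$ is equivalent, for fixed $\gamma$, to $\nm{e^{-\gamma t}f}^2_{K^r(\RR\times\Of)}$, and similarly on~$\Gc$. Therefore,
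\begin{equation}\label{emb}
K^r\subset H^\theta_tH^k_x\quad(2\theta+k\le r),\qquad K^r|_{\Gc}\subset K^{r-1/2}_{\Gc}\quad(r\ge1).
\end{equation}
It follows that $K^s\subset P$. Also, every $v\in K^{s+1}$ satisfies $\nabla v\in K^s$, $v_t\in K^{s-1}$, and $v\in L^2_tH^{s+1}_x\cap H^1_tH^{s-1}_x\subset C([0,1],H^s)$.

The first lemma is the only product estimate we need.

\begin{Lemma}\label{L1}
Let a bounded bilinear product $H_1\times H_2\to H_3$ of Hilbert spaces be given. If $1/2<\alpha<1$ and $0\le\theta\le\alpha$, then
\[
\nm{fg}_{H^\theta((0,1),H_3)}\lec\nm f_{H^\alpha((0,1),H_1)}\nm g_{H^\theta((0,1),H_2)}.
\]
\end{Lemma}

\begin{proof}
For $\theta=0$, use $H^\alpha\subset L^\infty$. For $\theta=\alpha$, use the same embedding and insert
$(fg)(t)-(fg)(t')=f(t)(g(t)-g(t'))+(f(t)-f(t'))g(t')$ into the Slobodeckij seminorm. Then interpolate in~$g$.
\end{proof}

The second lemma inverts the divergence. Let $\cV=\{\zeta\in H^1(\Of)^3:\zeta=0\text{ on }\Gf\}$.

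\begin{Lemma}\label{L2}
There is a bounded operator $R\colon L^2\to\cV$ with $\dv Rg=g$, which is also bounded from $H^s$ to~$H^{s+1}$. The operator $\Pi=R\dv$ extends from $\cV$ to a bounded operator on~$L^2$. Consequently, for $b\in L^2((0,1),\cV)$,
\begin{equation}\label{Pi}
\nm{\Pi b}_{K^{s+1}}\lec\nm b_{H^{(s+1)/2}_tL^2_x}+\nm{\dv b}_{L^2_tH^s_x}.
\end{equation}
\end{Lemma}

\begin{proof}
By reflection, it suffices to treat the layer $0<y_3<L_1$. With $\xi/|\xi|=0$ for $\xi=0$, define
\[
(Rg)_\xi=\Bigl(-\frac{i\xi}{|\xi|},1\Bigr)G_\xi,\qquad G_\xi(y_3)=\int_0^{y_3}e^{-|\xi|(y_3-x)}g_\xi(x)\,dx.
\]
Then $G_\xi(0)=0$ and $(\dv Rg)_\xi=|\xi|G_\xi+\partial_3G_\xi=g_\xi$. Young's inequality gives $(1+|\xi|)\nm{G_\xi}_{L^2}\lec\nm{g_\xi}_{L^2}$. Using $\partial_3G_\xi=g_\xi-|\xi|G_\xi$ and its derivatives, we see that $R\colon H^k\to H^{k+1}$ is bounded for $k=0,1,2$, and thus for $k=s$. If $g=\dv b$ with $b=(b',b_3)\in\cV$, then an integration by parts yields
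\[
G_\xi=b_{3,\xi}+\int_0^{y_3}e^{-|\xi|(y_3-x)}\bigl(i\xi\cdot b'_\xi-|\xi|b_{3,\xi}\bigr)\,dx,
\]
whence $\nm{\Pi b}_{L^2}\lec\nm b_{L^2}$, again by Young's inequality.
\end{proof}

Next, we solve the wave equation for all $t\in\RR$ with prescribed boundary values.

\begin{Lemma}\label{L3}
For $\re\lambda\ge1$, there are Fourier multipliers $D_\lambda$ on $\Gc$ such that
\begin{equation}\label{DN}
|(D_\lambda g)_\xi|\le C\rho|g_\xi|,
\end{equation}
with $C$ independent of $\lambda$ and $\xi$, and with the following property. If $\gamma\ge1$ and $e^{-\gamma t}\phi\in H^\beta(\RR\times\Gc)$, then the wave equation in $\RR\times\Oe$ has a solution $z$ with $z|_{\Gc}=\phi$ and $\widehat{\partial_Nz}=D_\lambda\hat\phi$. Moreover, $(z,z_t)\in C(\RR,H^\beta\times H^{\beta-1})$ and
\begin{equation}\label{zb}
\sup_{t\in\RR}e^{-\gamma t}\bigl(\nm{z(t)}_{H^\beta(\Oe)}+\nm{z_t(t)}_{H^{\beta-1}(\Oe)}\bigr)\lec_\gamma\nm{e^{-\gamma t}\phi}_{H^\beta(\RR\times\Gc)}.
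\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega=\sqrt{\lambda^2+|\xi|^2}$ with $\re\omega\geq0$. Then $|\omega|\le\rho$, and $\re\omega\ge\gamma\geq1$ because
\[
2(\re\omega)^2=|\omega^2|+\re\omega^2\ge|\lambda^2|+\re\lambda^2=2\gamma^2.
\]
Denote by $\phi^1$ and $\phi^2$ the data on $\{y_3=L_1\}$ and $\{y_3=L_2\}$, and set $\ell=L_2-L_1$. We define $z$ by
\[
\hat z_\xi=\frac{\hat\phi^1_\xi\sinh(\omega(L_2-y_3))+\hat\phi^2_\xi\sinh(\omega(y_3-L_1))}{\sinh(\omega\ell)},
\]
and let $D_\lambda\hat\phi$ be the normal derivative of this expression. For $0\le x\le\ell$, both $|\sinh\omega x|$ and $|\cosh\omega x|$ are at most $\cosh(\ell\re\omega)$, while $|\sinh\omega\ell|\ge\sinh(\ell\re\omega)$. Hence $|\partial_3^k\hat z_\xi|\le2(\coth\ell)\rho^k|\hat\phi_\xi|$ for all $k\ge0$. This proves \eqref{DN}, and shows that $e^{-\gamma t}\phi\mapsto e^{-\gamma t}z$ is bounded from $H^k(\RR\times\Gc)$ to $H^k(\RR\times\Oe)$.

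For \eqref{zb} and the continuity in time, we may assume by density that $\phi\in C_c^\infty$. The energy $E=\frac12\int_{\Oe}(|z_t|^2+|\nabla z|^2)$ satisfies
\[
(e^{-2\gamma t}E)'\le e^{-2\gamma t}\int_{\Gc}\partial_Nz\cdot\phi_t.
\]
Integrating from $-\infty$ and using \eqref{DN}, we get \eqref{zb} with $1$ in place of $\beta$; the $L^2$ norm of $z(t)$ is controlled by the bound in $H^1(\RR\times\Oe)$. Now apply this to the derivatives of $z$ in $(t,y')$ of order at most two, and use $\partial_3^2z=z_{tt}-\Delta'z$, where $\Delta'$ is the horizontal Laplacian. This gives \eqref{zb} with $3$ in place of~$\beta$. Interpolation, at each fixed $t$, concludes the proof.
\end{proof}

The last lemma lifts the initial data.

\begin{Lemma}\label{L4}
Let $v_0\in H^s(\Of)$ and $w_1\in H^{s-1/2}(\Oe)$ satisfy \eqref{C1}. There exist $v^*\in K^{s+1}$, with $v^*(0)=v_0$ and $v^*|_{\Gf}=0$, and a solution $w^*$ of the wave equation in $(0,1)\times\Oe$, with $(w^*,w^*_t)(0)=(0,w_1)$, such that
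\[
\nm{v^*}_{K^{s+1}}+\nm{w^*}_{\mathrm e}+\nm{w^*}_{H^{s+1/2}((0,1)\times\Gc)}+\nm{\partial_Nw^*}_{H^{s-1/2}((0,1)\times\Gc)}\lec\nm{v_0}_{H^s}+\nm{w_1}_{H^{s-1/2}}.
\]
\end{Lemma}

\begin{proof}
Let $A$ and $A_{\mathrm e}$ be the operators $-\Delta$ with Dirichlet conditions in $\Omega$ and in~$\Oe$. For either of them, the domain of the power $r/2$ embeds in $H^r$ for all $r\geq0$, and equals $H^r\cap H^1_0$ for $1\le r\le2$. Extend $v_0$ boundedly to $\tilde v_0\in H^s(\Omega)$. By \eqref{C1}, we have $\tilde v_0\in D(A^{s/2})$ and $z_1=w_1-\tilde v_0|_{\Oe}\in D(A_{\mathrm e}^{s/2-1/4})$. Set
\[
v^*=e^{-tA}\tilde v_0,\qquad W=A^{-1/2}\sin(tA^{1/2})\tilde v_0,\qquad Z=A_{\mathrm e}^{-1/2}\sin(tA_{\mathrm e}^{1/2})z_1,\qquad w^*=W+Z.
\]
For $\kappa\gtrsim1$, we have $\nm{e^{-\kappa^2t}}_{H^\theta(0,1)}\lec\kappa^{2\theta-1}$ and $\nm{\sin\kappa t}_{H^\theta(0,1)}\lec\kappa^\theta$. Expanding in eigenfunctions, we thus obtain $v^*\in K^{s+1}$, $W\in H^{s+1}((0,1)\times\Omega)$, and $(w^*,w^*_t)\in C([0,1],H^{s+1/2}\times H^{s-1/2})$, with the corresponding bounds. The two boundary norms of $W$ are controlled by the trace theorem. Since $Z=0$ on $\Gc$, only $\partial_NZ$ remains.

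Assume that $z_1$ is a finite sum of eigenfunctions, and let $m(y_3)$ be the affine function equal to $N^3$ on~$\Gc$. Multiplying the wave equation by $2m\partial_3Z$ gives
\[
\int_{\Gc}|\partial_NZ|^2=2\frac{d}{dt}\int_{\Oe}mZ_t\cdot\partial_3Z+m'\int_{\Oe}\bigl(|Z_t|^2+|\partial_3Z|^2-|\nabla'Z|^2\bigr),
\]
where $\nabla'=(\partial_1,\partial_2)$. So $\nm{\partial_NZ}^2_{L^2((0,1)\times\Gc)}$ is bounded by a multiple of the conserved energy. The same identity applies to the derivatives of $Z$ in $(t,y')$. Hence $z_1\mapsto\partial_NZ$ is bounded from $D(A_{\mathrm e}^{r/2})$ to $H^r((0,1)\times\Gc)$ for $r=0$ and $r=2$, and by interpolation for $r=s-1/2$.
\end{proof}

\section{The linear Stokes-wave system}\label{sec4}

For a matrix $S$, write $(\dv S)_k=\partial_jS_{kj}$. In this section, we solve
\begin{equation}\label{lin}
\begin{aligned}
&v_t-\Delta v+\nabla q=\dv S,\qquad\dv v=\dv b&&\text{in }\Of,\\
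&w_{tt}-\Delta w=0&&\text{in }\Oe,\\
&w_t=v,\qquad\partial_Nw=\partial_Nv-qN+SN\qquad&&\text{on }\Gc,\\
&v=0&&\text{on }\Gf,
\end{aligned}
\end{equation}
with the initial condition \eqref{E5} and with $(S,b)$ in the space
\[
Y=\bigl\{(S,b)\in P\times K^{s+1}:\ (S|_{\Gc})(0)=0,\ b(0)=0,\ b|_{\Gf}=0\bigr\}.
\]

\begin{Lemma}\label{L5}
Let $v_0$ and $w_1$ be as in Theorem~\ref{T1}, and let $(S,b)\in Y$. Then \eqref{lin}, \eqref{E5} has a solution on $(0,1)$ satisfying
\begin{equation}\label{linest}
\nm{(v,q)}_X+\nm w_{\mathrm e}\le C_0\bigl(\nm{v_0}_{H^s}+\nm{w_1}_{H^{s-1/2}}+\nm{(S,b)}_Y\bigr),
\end{equation}
where $C_0\geq1$ is a constant. Any solution with the same regularity on an interval $(0,T)\subset(0,1)$ is a restriction of this one.
\end{Lemma}

We first estimate the Stokes resolvent.

\begin{Lemma}\label{L6}
Let $\re\lambda\ge1$, $f\in H^{s-1}(\Of)$, and $g\in H^{s-1/2}(\Gc)$. The problem
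\begin{equation}\label{res}
\lambda u-\Delta u+\nabla p=f,\qquad\dv u=0,\qquad u|_{\Gf}=0,\qquad(\partial_Nu-pN)|_{\Gc}=g
\end{equation}
has a unique solution in $H^{s+1}\times H^s$, and, uniformly in $\lambda$,
\begin{equation}\label{resest}
\nm u_{s+1,\mu}+\nm p_{H^s}+\mu^{s-1}\nm p_{H^1}+|p|_{s-1/2,\mu}\lec\nm f_{s-1,\mu}+|g|_{s-1/2,\mu}.
\end{equation}
\end{Lemma}

\begin{proof}
The weak form of \eqref{res} asks for $p\in L^2$ and a divergence-free $u\in\cV$ such that
\begin{equation}\label{weak}
\lambda(u,\zeta)+(\nabla u,\nabla\zeta)-(p,\dv\zeta)=(f,\zeta)-(g,\zeta)_{\Gc},\qquad\zeta\in\cV.
\end{equation}
For $\re\lambda\ge0$, the Lax-Milgram lemma determines $u$ from the divergence-free test functions. Taking $\zeta=R\pi$ with $\pi\in L^2$ then determines $p$. Since $\zeta-R\dv\zeta$ is divergence-free, \eqref{weak} holds for all $\zeta\in\cV$.

Consider first $\lambda=0$, in which case $\nm u_{H^1}+\nm p_{L^2}\lec\nm f_{\cV'}+\nm g_{H^{-1/2}(\Gc)}$. We claim that
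\begin{equation}\label{stat}
\nm u_{H^{r+1}}+\nm p_{H^r}\lec\nm f_{H^{r-1}}+\nm g_{H^{r-1/2}(\Gc)},\qquad1\le r\le2.
\end{equation}
For $r=1$, horizontal difference quotients give the bound for $\nabla'u$ in $H^1$ and $\nabla'p$ in~$L^2$. The other derivatives are read off, in this order, from
\[
\partial_3u_3=-\nabla'\cdot u',\qquad\partial_3p=f_3+\Delta u_3,\qquad\partial_3^2u'=\nabla'p-\Delta'u'-f'.
\]
For $r=2$, apply the case $r=1$ to $\nabla'(u,p)$ and use the three identities once more. Interpolation gives~\eqref{stat}.

Now let $\re\lambda\ge1$, and denote the right side of \eqref{resest} by~$B$. Take $\zeta=u$ in \eqref{weak}. Since $\re\lambda\geq0$, the modulus of the left side is comparable to $\nm u_{1,\mu}^2$, so \eqref{tr} gives
\[
\nm u_{1,\mu}^2\lec\bigl(\mu^{-1}\nm f_{L^2}+\mu^{-1/2}\nm g_{L^2(\Gc)}\bigr)\nm u_{1,\mu}.
\]
Thus $\mu^{s+1}\nm u_{L^2}\lec B$. Next, \eqref{stat} with $r=s$ and the force $f-\lambda u\in H^{s-1}$ shows that $u\in H^{s+1}$ and
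\[
\nm u_{H^{s+1}}+\nm p_{H^s}\lec B+\mu^2\nm u_{H^{s-1}}\le B+\epsilon\nm u_{H^{s+1}}+C_\epsilon\mu^{s+1}\nm u_{L^2},
\]
by \eqref{int}. Choosing $\epsilon$ small, we bound the first two terms in~\eqref{resest}. The other two follow from $\nabla p=f-\lambda u+\Delta u$ and $p|_{\Gc}=(\partial_Nu-g)\cdot N$, together with \eqref{int}, \eqref{tr}, and $\nm p_{L^2}\lec\nm{\nabla p}_{L^2}+\nm p_{L^2(\Gc)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L5}]
On any time interval where $S=0$ and $b=0$, a solution of \eqref{lin} satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\Bigl(\nm v_{L^2(\Of)}^2+\nm{w_t}_{L^2(\Oe)}^2+\nm{\nabla w}_{L^2(\Oe)}^2\Bigr)+\nm{\nabla v}_{L^2(\Of)}^2=0,
\end{equation}
since the integrals over $\Gc$ cancel. For the difference of two solutions, this gives $v=0$ and $w=0$, and then $\nabla q=0$ and $q|_{\Gc}=0$. This proves the uniqueness assertion. For the existence, denote by $B$ the sum of the three norms on the right side of~\eqref{linest}.

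\emph{Step 1: Removing the initial data and the divergence.}
With $v^*$ and $w^*$ from Lemma~\ref{L4}, set
\[
\bar v=v^*+b+\Pi(v_0-v^*),\qquad\bar q=\partial_3\bar v_3.
\]
Since $\dv v_0=0$, we have $\nm{(\bar v,\bar q)}_X\lec B$ by \eqref{Pi}, as well as $\dv\bar v=\dv b$ and $\bar v(0)=v_0$. We look for the solution in the form $(v,q,w)=(\bar v+u,\bar q+p,w^*+z)$. Then $(u,z,z_t)$ must vanish at $t=0$, and
\begin{equation}\label{red}
\begin{aligned}
&u_t-\Delta u+\nabla p=f,\qquad\dv u=0&&\text{in }\Of,\\
&z_{tt}-\Delta z=0&&\text{in }\Oe,\\
&z_t=u+\psi_t,\qquad\partial_Nu-pN=\partial_Nz+h\qquad&&\text{on }\Gc,\\
&u=0&&\text{on }\Gf,
\end{aligned}
\end{equation}
where
\[
f=\dv S-\bar v_t+\Delta\bar v-\nabla\bar q,\qquad h=\partial_Nw^*-(\partial_N\bar v-\bar qN)-SN,\qquad\psi=\Bigl(\int_0^t\bar v\,dt'-w^*\Bigr)\Big|_{\Gc}.
\]
By \eqref{emb} and Lemma~\ref{L4}, the norms of these functions in
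\[
f\in K^{s-1},\qquad h\in K^{s-1/2}_{\Gc},\qquad\psi\in\bigl(L^2_tH^{s+1/2}_x\cap H^1_tH^{s-1/2}_x\cap H^\beta_tL^2_x\bigr)(\Gc)
\]
are at most~$CB$. Note that $\partial_N\bar v-\bar qN$ is the tangential part of $\partial_N\bar v$, so $h(0)=0$ by~\eqref{C2}. Also, $\psi(0)=0$ and $\psi_t(0)=v_0-w_1=0$. Since $(s-1)/2<1/2$, $1/2<s/2-1/4<1$, and $2<\beta<5/2$, we may extend $f$, $h$, and $\psi$ boundedly to functions of $t\in\RR$ which have compact support and vanish for $t<0$. For $|\lambda|\ge1$ and $\xi\in\mathbb Z^2$, we have
\[
\rho\,(\mu+|\xi|)^{s-1/2}+\rho^\beta\lec|\xi|^{s+1/2}+|\lambda||\xi|^{s-1/2}+|\lambda|^\beta,
\]
as one sees by expanding and using $|\xi|\mu^{s-1/2}\le|\lambda||\xi|^{s-1/2}$. Therefore,
\begin{equation}\label{data}
\int_\RR\Bigl(\nm{\hat f}_{s-1,\mu}^2+|\hat h|_{s-1/2,\mu}^2+|\rho\hat\psi|_{s-1/2,\mu}^2+\nm{\rho^\beta\hat\psi}_{L^2(\Gc)}^2\Bigr)\,d\tau\lec_\gamma B^2.
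\end{equation}

\emph{Step 2: Solving \eqref{red} for $t\in\RR$.}
The boundary value $\phi$ of $z$ should be given by $\hat\phi=\hat\psi+\lambda^{-1}\hat u|_{\Gc}$. In view of Lemma~\ref{L3}, we thus need $(\hat u,\hat p)$ to solve \eqref{res} with the force $\hat f$ and with
\begin{equation}\label{g}
g=\hat h+D_\lambda\hat\psi+\lambda^{-1}D_\lambda(\hat u|_{\Gc}).
\end{equation}
Since $\rho/|\lambda|\le(\mu+|\xi|)/\mu$, the bounds \eqref{DN}, \eqref{tr}, and \eqref{resest} imply
\begin{equation}\label{key}
|\lambda^{-1}D_\lambda(\hat u|_{\Gc})|_{s-1/2,\mu}\lec\mu^{-1}|\hat u|_{s+1/2,\mu}\lec\gamma^{-1/2}\bigl(\nm{\hat f}_{s-1,\mu}+|g|_{s-1/2,\mu}\bigr),
\end{equation}
with constants independent of~$\lambda$. Fix $\gamma$ so large that the total coefficient on the right is at most~$1/2$. Then the affine equation \eqref{g} for $g$ is solved by a Neumann series, and
\[
|g|_{s-1/2,\mu}\lec\nm{\hat f}_{s-1,\mu}+|\hat h|_{s-1/2,\mu}+|\rho\hat\psi|_{s-1/2,\mu}.
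\]
The operators involved are strongly continuous in $\tau$, so the solution is measurable in~$\tau$. By \eqref{resest}, \eqref{data}, and Plancherel's theorem, the norm of $e^{-\gamma t}(u,p)$ in the analog of $X$ on $\RR$ is at most~$CB$. Moreover, $\rho^\beta/|\lambda|\lec(\mu+|\xi|)^{s+1/2}$, so that $\nm{e^{-\gamma t}\phi}_{H^\beta(\RR\times\Gc)}\lec B$ by \eqref{tr} and~\eqref{data}. Lemma~\ref{L3} now provides $z$, with the bound~\eqref{zb}. Taking real parts, we have a real solution of \eqref{red} on~$\RR$.

\emph{Step 3: The initial condition.}
For $t<0$, the data in \eqref{red} vanish, so $(u,z)$ satisfies~\eqref{energy}. Its energy is therefore nonincreasing on $(-\infty,0]$. By Step~2, the energy is also $O(e^{2\gamma t})$, and hence it is zero there. Thus $u=0$ and $z_t=0$ for $t\le0$, and then $z=0$ for $t\le0$ by~\eqref{zb}. Restricting to $(0,1)$, we obtain the solution and~\eqref{linest}.
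\end{proof}

\section{The nonlinear system}\label{sec5}

We first write \eqref{E1}--\eqref{E4} in the form~\eqref{lin}. Given a spatial gradient $F$ and a pair $U=(v,q)$, let $a=\adj(I+F)$ be the adjugate matrix, and define
\begin{equation}\label{N}
\cN(F)U=(S,b),\qquad S=\nabla v\,(aa^T-I)-q\,(a^T-I),\qquad b=\Pi\bigl((I-a)v\bigr).
\end{equation}
This expression is linear in $U$, acts pointwise in time, and vanishes for $F=0$. The Piola identity $\partial_ja_{ji}=0$ shows that \eqref{lin} with this pair $(S,b)$ is exactly \eqref{E1}--\eqref{E4} with the matrix~$a$.

Now let $F=\nabla\eta-I$. Then $\partial_t\det\nabla\eta=(\adj\nabla\eta)_{ji}\partial_jv_i$. Hence the divergence condition in \eqref{E1}, written with either the adjugate or the inverse of $\nabla\eta$, implies $\det\nabla\eta=1$, and the two matrices coincide. Thus \eqref{E1}--\eqref{E4} is equivalent to \eqref{lin} with $(S,b)=\cN(\nabla\eta-I)U$.

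\subsection{The stopped flow map and the coefficients}
We measure the coefficients in the space $\cA$ with the norm
\[
\nm d_\cA=\nm d_{H^{s/2}_tH^s_x}+\nm{d_t}_{H^{(s-1)/2}_tL^2_x}.
\]
For an interval $J\subset(0,1)$, let
\[
F_Jv=\int_0^t1_J(t')\nabla v(t')\,dt',\qquad\sigma=\frac{2-s}4.
\]

\begin{Lemma}\label{L7}
\textup{(i)} For $v\in K^{s+1}$, we have $\nm{F_Jv}_\cA\lec|J|^\sigma\nm v_{K^{s+1}}$, uniformly in~$J$.

\textup{(ii)} Let $F,\tilde F\in\cA$ be spatial gradients that vanish at $t=0$, and let $U\in X$. Then $\cN(F)U\in Y$, and
\[
\nm{\cN(F)U-\cN(\tilde F)U}_Y\lec\bigl(1+\nm F_\cA+\nm{\tilde F}_\cA\bigr)^3\nm{F-\tilde F}_\cA\nm U_X.
\]
\end{Lemma}

\begin{proof}
(i) Assume that $\nm v_{K^{s+1}}=1$. Since $\nabla v$ is bounded in $L^2_tH^s_x$ and in $H^{s/2}_tL^2_x\subset L^\infty_tL^2_x$, and since $(s-1)/s<1/2$, we have
\begin{align*}
\nm{F_Jv}_{L^2_tH^s_x}&\lec|J|^{1/2},&\nm{F_Jv}_{H^1_tH^s_x}&\lec1,\\
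\nm{1_J\nabla v}_{L^2_tL^2_x}&\lec|J|^{1/2},&\nm{1_J\nabla v}_{H^{(s-1)/s}_tL^2_x}&\lec1.
\end{align*}
Interpolating in each row, with the weights $1-s/2$ and $s/2$, gives~(i).

(ii) By Lemma~\ref{L1} with $\alpha=s/2$, the elements of $H^{s/2}_tH^s_x$ multiply $H^\theta_tH^k_x$ and $H^\theta_tL^2_x(\Gc)$ whenever $0\le\theta\le s/2$ and $0\le k\le s$. With the product rule, it follows that $\cA$ is an algebra and that
\begin{equation}\label{m1}
\nm{dq}_P\lec\nm d_\cA\nm q_P.
\end{equation}
We also have
\begin{equation}\label{m2}
\nm{dv}_{H^{(s+1)/2}_tL^2_x}\lec\nm d_\cA\nm v_{K^{s+1}}.
\end{equation}
Indeed, $dv$ and $dv_t$ are bounded in $H^{(s-1)/2}_tL^2_x$ by the same multiplier property. For $d_tv$, we use Lemma~\ref{L1} with $v$ as the first factor: by \eqref{emb}, $v\in H^\alpha_tH^{3\alpha}_x$ with $\alpha=(s+1)/5>1/2$, and $H^{3\alpha}\subset L^\infty$.

The entries of $a$ and $aa^T$ are polynomials in $F$ of degree at most four. So, with $\tilde a=\adj(I+\tilde F)$,
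\[
\nm{a-\tilde a}_\cA+\nm{aa^T-\tilde a\tilde a^T}_\cA\lec\bigl(1+\nm F_\cA+\nm{\tilde F}_\cA\bigr)^3\nm{F-\tilde F}_\cA.
\]
The bound for the component $S$ follows from \eqref{m1}, since $\nabla v\in K^s\subset P$. The bound for $b$ follows from \eqref{Pi} and \eqref{m2}, since the Piola identity gives
\[
\nm{\dv((a-\tilde a)v)}_{L^2_tH^s_x}=\nm{(a_{ji}-\tilde a_{ji})\partial_jv_i}_{L^2_tH^s_x}\lec\nm{a-\tilde a}_\cA\nm v_{K^{s+1}}.
\]
Finally, $b=0$ on $\Gf$ by Lemma~\ref{L2}, and $a(0)=I$ implies that $S|_{\Gc}$ and $b$ vanish at $t=0$.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem~\ref{T1}, existence]
Let $M=2C_0M_0$, and define $T$ by $T^\sigma M=\kappa$, where $\kappa\in(0,1]$ is a small constant. For $U=(v,q)\in X$ with $\nm U_X\le M$, set $F=F_{(0,T)}v$. Let $\Phi(U)\in X$ be the fluid part of the solution given by Lemma~\ref{L5} for the data $v_0$, $w_1$, and $\cN(F)U$.

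By Lemma~\ref{L7}, we have $\nm F_\cA\lec\kappa$. Hence, if $\kappa$ is small enough,
\begin{equation}\label{small}
C_0\nm{\cN(F)Z}_Y\le\frac12\nm Z_X,\qquad Z\in X.
\end{equation}
Then \eqref{linest} gives $\nm{\Phi(U)}_X\le M/2+M/2=M$. For a second point $\tilde U=(\tilde v,\tilde q)$ of the ball, with $\tilde F=F_{(0,T)}\tilde v$, write
\[
\cN(F)U-\cN(\tilde F)\tilde U=\cN(F)(U-\tilde U)+\bigl(\cN(F)-\cN(\tilde F)\bigr)\tilde U.
\]
Lemma~\ref{L5} with zero initial data, \eqref{small}, and Lemma~\ref{L7} yield
\[
\nm{\Phi(U)-\Phi(\tilde U)}_X\le\Bigl(\frac12+CT^\sigma M\Bigr)\nm{U-\tilde U}_X\le\frac34\nm{U-\tilde U}_X,
\]
after decreasing~$\kappa$. Thus $\Phi$ has a fixed point $U$ in the ball, and the associated displacement satisfies $\nm w_{\mathrm e}\le M$.

On $[0,T]$, we have $F=\nabla\eta-I$, so $(v,q,w)$ solves \eqref{E1}--\eqref{E5} there. The bounds for the norms in \eqref{class} follow by restriction; for $\eta$, we use $\eta_t=v\in C([0,1],H^s)$. Finally, $T=(\kappa/2C_0)^{1/\sigma}M_0^{-1/\sigma}$ has the stated form.
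\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{T1}, uniqueness]
Let $U$, $w$, and $F$ be as just constructed. Let $(\tilde v,\tilde q,\tilde w)$ be any solution in the class \eqref{class}, with no assumption on its size, and extend $\tilde U=(\tilde v,\tilde q)$ in time to an element of~$X$. Suppose that $U=\tilde U$ on $(0,t_0)$ for some $t_0\in[0,T)$. For $\epsilon\in(0,1)$, set $t_1=\min\{t_0+\epsilon,T\}$ and $J=(t_0,t_1)$.

The elements of $X$ that agree with $U-\tilde U$ on $(0,t_1)$ form a closed affine subspace. Let $Z=(V,Q)$ be its element of least norm, so that $\nm Z_X\le\nm{U-\tilde U}_X$. On $(0,t_1)$, the flow map of $\tilde v$ satisfies $\nabla\tilde\eta-I=F-F_JV$. Therefore, on this interval, $(U-\tilde U,w-\tilde w)$ solves \eqref{lin} with zero initial data and with
\[
(S,b)=\cN(F)Z+\bigl(\cN(F)-\cN(F-F_JV)\bigr)\tilde U\in Y.
\]
Let $Z'\in X$ be the fluid part of the solution on $(0,1)$ with the same data. By the uniqueness in Lemma~\ref{L5}, $Z'$ also agrees with $U-\tilde U$ on $(0,t_1)$. The minimality of $Z$, together with \eqref{linest}, \eqref{small}, and Lemma~\ref{L7}, gives
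\[
\nm Z_X\le\nm{Z'}_X\le\Bigl(\frac12+C'\epsilon^\sigma\Bigr)\nm Z_X,
\]
where $C'$ depends on $\nm U_X$ and $\nm{\tilde U}_X$, but not on $t_0$ or~$\epsilon$. Choosing $\epsilon$ with $C'\epsilon^\sigma<1/2$, we get $Z=0$, that is, $U=\tilde U$ on $(0,t_1)$. Starting from $t_0=0$, we reach $T$ in finitely many steps. Then $w=\tilde w$ by the uniqueness in Lemma~\ref{L5}.
\end{proof}

\end{document}
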